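\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\ch}{char}

\title{Multiplicative Invariants of the Signed Root Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{$2020$ Mathematics Subject Classification}. 14E08, 13A50, 12F20, 20C10.}
\footnotetext{\textit{Keywords and phrases}. Rationality problem, multiplicative invariants, signed root lattice, Calogero--Moser matrices.}}

\begin{abstract}
Let $k$ be a field of characteristic $\ne 2$, and let $A_{n-1}^-$ be the root lattice $A_{n-1}$ twisted by the sign character of the symmetric group $S_n$. A problem of Lorenz asks whether the multiplicative invariant field $k(A_{n-1}^-)^{S_n}$ is rational over $k$. The answer is known when $n$ is odd or $n\le 4$. We settle the stable form of the problem for all $n$: the field becomes rational after $n$ variables are adjoined. In particular, $k(A_{n-1}^-\oplus\Z^n)^{S_n}$ is rational over $k$. We do not decide whether the extra variables are needed when $n\ge 6$ is even.
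\end{abstract}

\section{Introduction}

Let $k$ be a field, $G$ be a finite group and $M$ be a $G$-lattice, i.e.\ a free abelian group of finite rank with an action of $G$. Denote by $k(M)$ the quotient field of the group algebra $k[M]$. The group $G$ acts on $k(M)$ by $k$-automorphisms, and $k(M)^G$ is called the multiplicative invariant field of $M$. One asks whether this field is rational over $k$, or at least stably rational. This article is about the following lattice.

\begin{defn}\label{d1.1}
Let $S_n$ permute the coordinates of $\Z^n$, and let $A_{n-1}\subset\Z^n$ consist of the vectors whose coordinates have sum zero. The \emph{signed root lattice} is $A_{n-1}^-:=\Z^-\otimes A_{n-1}$, where $\Z^-$ is the sign lattice. In coordinates,
\[
k(A_{n-1}^-)=k(x_i/x_j:1\le i,j\le n)\subset k(x_1,\ldots,x_n),
\]
and $\sigma\in S_n$ acts by
\begin{equation}\label{eq1.1}
\sigma(x_i)=x_{\sigma(i)}^{\,\sgn(\sigma)} .
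\end{equation}
\end{defn}

Without the sign, the invariant field is rational by the theory of symmetric functions. Lorenz asked whether it is still rational with the sign \cite[Chapter 10, Problem 14]{Lo}. The case $n=2$ is trivial. The case $n=4$ was the last of the three-dimensional purely monomial actions to be settled.

\begin{theorem}[Hoshi and Rikuna \cite{HR}]\label{t1.2}
The field $k(A_3^-)^{S_4}$ is rational over $k$.
\end{theorem}

The odd case is also known.

\begin{theorem}[see Hoshi and Kang \cite{HoK}]\label{t1.3}
If $\ch k\ne2$ and $n$ is odd, then $k(A_{n-1}^-)^{S_n}$ is rational over $k$.
\end{theorem}

The parity of $n$ matters for the following reason. When $n$ is odd, the action becomes linear after one variable is adjoined. When $n$ is even, the usual methods of linearization break down. For example, the restriction of $A_3^-$ to the four-group $\langle(12),(34)\rangle$ is the character lattice of the norm one torus of a biquadratic extension, whose flabby class is not invertible \cite{EM}. As far as we know, even the stable rationality of $k(A_{n-1}^-)^{S_n}$ has remained open for general even $n$.

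Our main result is the following.

\begin{theorem}\label{t1.4}
Let $k$ be a field with $\ch k\ne2$, and let $n\ge2$. If $t_1,\ldots,t_n$ are independent variables, then $k(A_{n-1}^-)^{S_n}(t_1,\ldots,t_n)$ is rational over $k$. In particular, $k(A_{n-1}^-)^{S_n}$ is stably rational over $k$.
\end{theorem}

Thus no stable birational invariant, such as unramified cohomology, can give a negative answer to Lorenz's question. Theorem \ref{t1.4} falls short of the full question in two respects. It does not prove rationality without extra variables for even $n\ge6$, and it does not treat characteristic $2$. Two consequences are given in Section 5.

Here is the idea of the proof for $n=2m$. After variables are adjoined, the invariant field is the function field of a conic over a field of symmetric functions of $n$ pairs $(y_i,u_i)$. The sign character enters only through the discriminant $\prod_{i<j}(u_i-u_j)^2$, which occurs in the equation of the conic. Hence the discriminant is needed only modulo norms from a quadratic extension, not modulo squares. Modulo these norms it is essentially the determinant of a skew-symmetric matrix $L$. Diagonalizing $L$ gives new coordinates, in which this determinant is a product of $m$ simple factors (Section 3). The Euclidean algorithm then reduces the conic to a single equation which is linear in one variable (Section 4).

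The matrix $L$ is of a classical type. The description of the Calogero--Moser system by two matrices with prescribed commutator is due to Kazhdan, Kostant and Sternberg \cite{KKS}, and its version with spin is due to Gibbons and Hermsen \cite{GH}. Diagonalizing either of the two matrices is the duality studied by Ruijsenaars \cite{Ru} and Wilson \cite{Wi}. We use an orthogonal form of this duality with a spin space of dimension two. The analogue in dimension one involves the matrix $(1/(u_i-u_j))$ and is relevant to alternating groups; compare Mestre's construction \cite{Me}, and see \cite{Sc,Ts} for recent work on Noether's problem for these groups. We claim no novelty for that case. The Euclidean step is a hermitian form of the reduction of Jacobi--Mumford polynomials \cite{Mu}.

\medskip\noindent
\textbf{Standing notations.} From now on $\ch k\ne2$. An extension $F/k$ is \emph{rational} if it is purely transcendental. We write $F^{(s)}$ for a rational function field in $s$ variables over $F$, and call $F/k$ \emph{stably rational} if some $F^{(s)}$ is rational over $k$. The alternating group is denoted by $\Alt_n$. We abbreviate $k(x_1,\ldots,x_n)$ to $k(x)$, and similarly for other families of elements. For a field with an involution $\iota$, we write $z'=\iota(z)$ and $N(z)=zz'$.

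\section{Preliminaries}

The only result from the literature which our proofs require is the No-Name Lemma.

\begin{theorem}[{\cite[Theorem 1]{HK}}]\label{t2.1}
Let a finite group $G$ act on a rational function field $F(z_1,\ldots,z_s)$. Assume that $G$ preserves $F$, acts faithfully on $F$, and preserves the $F$-vector space $Fz_1+\cdots+Fz_s$. Then $F(z_1,\ldots,z_s)^G\simeq(F^G)^{(s)}$ over $F^G$.
\end{theorem}

Function fields of conics will appear in the following form.

\begin{defn}\label{d2.2}
Let $F$ be a field with an involution $\iota$, and let $c\in F^\times$ be fixed by $\iota$. Extend $\iota$ to the rational function field $F(\omega)$ by $\iota(\omega)=c/\omega$. Define $F\{c\}:=F(\omega)^{\langle\iota\rangle}$.
\end{defn}

\begin{lemma}\label{l2.3}
For every $\varphi\in F^\times$, the fields $F\{c\}$ and $F\{cN(\varphi)\}$ are isomorphic over $F^{\langle\iota\rangle}$.
\end{lemma}

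\begin{proof}
We have $F(\omega)=F(\varphi\omega)$ and $\iota(\varphi\omega)=cN(\varphi)/(\varphi\omega)$.
\end{proof}

We also need the multiplicativity of the quaternion norm.

\begin{lemma}\label{l2.4}
Let $F$ be a field with an involution $\iota$, and let $\nu\in F^\times$ be fixed by $\iota$. The invertible matrices of the form
\[
M(\eta,\theta):=\begin{pmatrix}\eta&\nu\theta\\ \theta'&\eta'\end{pmatrix},\qquad \eta,\theta\in F,
\]
form a group. Hence the set $D_\nu(F)$ of non-zero elements $N(\eta)-\nu N(\theta)$ is a subgroup of $F^\times$. It contains $-\nu$ and $N(F^\times)$.
\end{lemma}

\begin{proof}
We have $M(\eta,\theta)M(\eta_1,\theta_1)=M(\eta\eta_1+\nu\theta\theta_1',\ \eta\theta_1+\theta\eta_1')$. The determinant $d=N(\eta)-\nu N(\theta)$ of $M(\eta,\theta)$ is fixed by $\iota$. If $d\ne0$, the inverse matrix is $M(\eta'/d,-\theta/d)$.
\end{proof}

\section{Some pairs of matrices}

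In this section $n=2m$ with $m\ge2$, and $\Omega$ is a separably closed field containing $k$.

\begin{defn}\label{d3.1}
A \emph{system} over $\Omega$ is a tuple $(V,X,L,v,w)$ of the following kind. The space $V$ has dimension $n$ over $\Omega$ and carries a non-degenerate symmetric bilinear form $(\ ,\ )$. The endomorphism $X$ is self-adjoint, the endomorphism $L$ is skew-adjoint, and $v,w\in V$. These satisfy
\begin{equation}\label{eq3.1}
(XL-LX)z=(w,z)v+(v,z)w-2z\qquad\text{for all }z\in V.
\end{equation}
An isomorphism of systems is an isometry which respects $X$, $L$, $v$ and $w$.
\end{defn}

We classify systems in two ways, by diagonalizing $X$ or by diagonalizing $L$.

\begin{lemma}\label{l3.2}
Let $u_1,\ldots,u_n\in\Omega$ be distinct, let $y_1,\ldots,y_n\in\Omega^\times$, and choose $v_i$ with $v_i^2=y_i$. Give $\Omega^n$ the standard form, and put
\begin{gather*}
X=\operatorname{diag}(u_1,\ldots,u_n),\qquad v=(v_i)_i,\qquad w=(v_i^{-1})_i,\\
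L_{ii}=0,\qquad L_{ij}=\frac{y_i+y_j}{v_iv_j(u_i-u_j)}\quad(i\ne j).
\end{gather*}
This is a system. The construction gives a bijection between the sets $\{(y_i,u_i):1\le i\le n\}$ and the isomorphism classes of systems in which $X$ has $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
A self-adjoint $X$ with distinct eigenvalues $u_i$ has an orthonormal eigenbasis, unique up to order and signs. Let $v_i,w_i$ be the coordinates of $v,w$ in this basis. Then \eqref{eq3.1} reads
\[
(u_i-u_j)L_{ij}=v_iw_j+w_iv_j-2\delta_{ij}.
\]
For $i=j$ this says that $w_i=v_i^{-1}$. For $i\ne j$ it then gives the stated formula, which is skew in $i$ and $j$. Skewness forces $L_{ii}=0$. Changing the sign of the $i$-th basis vector replaces $v_i$ by $-v_i$. Hence the set of pairs $(v_i^2,u_i)$ is a complete invariant.
\end{proof}

Now consider a system in which $L$ has $n$ distinct eigenvalues. The set of eigenvalues is stable under negation and has an even number of elements, so it does not contain $0$. Put $I=\{\pm1,\ldots,\pm m\}$. There is a basis $(f_a)_{a\in I}$ of $V$ with
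\[
Lf_a=\mu_af_a,\qquad \mu_{-a}=-\mu_a,\qquad (f_a,f_b)=\delta_{a,-b}.
\]
Once the eigenvalues are numbered, this basis is unique up to the rescalings $(f_a,f_{-a})\mapsto(tf_a,t^{-1}f_{-a})$. Put $p_a=(v,f_a)$ and $q_a=(w,f_a)$, and define
\begin{equation}\label{eq3.2}
\alpha_a=p_ap_{-a},\quad \beta_a=q_aq_{-a},\quad \gamma_a=p_aq_{-a}-1,\quad \xi_a=(Xf_a,f_{-a}).
\end{equation}
These elements are unchanged by the rescalings. Moreover, $\alpha_a,\beta_a,\xi_a$ are unchanged when $a$ is replaced by $-a$.

\begin{lemma}\label{l3.3}
Assume that $L$ has $n$ distinct eigenvalues.
\begin{enumerate}
\item[$(1)$] We have $\gamma_{-a}=-\gamma_a$, $\gamma_a^2=1-\alpha_a\beta_a$ and $\operatorname{tr}X=2(\xi_1+\cdots+\xi_m)$.
\item[$(2)$] The set $\{(\mu_a,\gamma_a,\alpha_a,\beta_a,\xi_a):a\in I\}$ is a complete isomorphism invariant of the system.
\item[$(3)$] In a suitable basis, the form and $X,L,v,w$ have all their entries in $k(\mu,\gamma,\alpha,\beta,\xi)$.
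\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{eq3.1} to $f_a$ and pair the result with $f_b$. We get
\begin{equation}\label{eq3.3}
(\mu_a+\mu_b)(Xf_a,f_b)=p_aq_b+q_ap_b-2\delta_{a,-b}.
\end{equation}
The case $b=-a$ gives $p_aq_{-a}+q_ap_{-a}=2$, i.e.\ $\gamma_{-a}=-\gamma_a$. Therefore
\[
\begin{pmatrix}p_a\\ q_a\end{pmatrix}\begin{pmatrix}p_{-a}&q_{-a}\end{pmatrix}
=\begin{pmatrix}\alpha_a&1+\gamma_a\\ 1-\gamma_a&\beta_a\end{pmatrix}.
\]
Taking determinants, we get $\gamma_a^2=1-\alpha_a\beta_a$. Also $\operatorname{tr}X=\sum_{a\in I}(Xf_a,f_{-a})$. This proves (1).

The matrix on the right is non-zero because $\ch k\ne2$. For each $a>0$, rescale so that the first non-zero entry of $(p_a,q_a)$ is $1$. Then $p_{\pm a}$ and $q_{\pm a}$ are determined by this matrix, and they lie in the field generated by its entries. For $b\ne-a$ we have $\mu_a+\mu_b\ne0$, so \eqref{eq3.3} determines $(Xf_a,f_b)$. The remaining entries of $X$ are the $\xi_a$. This proves (2) and (3).
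\end{proof}

We now pass to the generic system. Let $y_1,\ldots,y_n,u_1,\ldots,u_{n-1}$ be independent variables over $k$, and put $u_n=-(u_1+\cdots+u_{n-1})$. Take for $\Omega$ a separable closure of $k(y,u)$. Let $\D=(V,X,L,v,w)$ be the system attached to the pairs $(y_i,u_i)$ by Lemma \ref{l3.2}.

\begin{lemma}\label{l3.4}
In the system $\D$, the endomorphism $L$ has $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
The matrix $L$ is similar to the matrix with zero diagonal and off-diagonal entries $(y_i+y_j)/(y_i(u_i-u_j))$. It suffices to find a specialization of the latter whose characteristic polynomial is separable. Put
\[
y_i=1,\qquad u_{2a-1}=c_aT-d_a,\qquad u_{2a}=c_aT+d_a\qquad(1\le a\le m),
\]
where $T,d_1,\ldots,d_m,c_1,\ldots,c_{m-1}$ are independent variables and $\sum_a c_a=0$. The $c_a$ are distinct. All entries of the matrix are regular at $T=\infty$. There the matrix is block diagonal, with characteristic polynomial $\prod_a(Z^2+d_a^{-2})$. This polynomial is separable.
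\end{proof}

Let $R$ be the subfield of $k(y,u)$ fixed by all permutations of the pairs $(y_i,u_i)$. Let $\iota$ be the involution $y_i\mapsto y_i^{-1}$, $u_i\mapsto u_i$ of $k(y,u)$; it preserves $R$. A function $\varphi\in k(y,u)$ is called \emph{homogeneous of degree $d$} if $\varphi(\lambda y,u)=\lambda^d\varphi(y,u)$ identically in $\lambda$.

\begin{theorem}\label{t3.5}
Let $\mu_a,\gamma_a,\alpha_a,\beta_a,\xi_a$ be the invariants of $\D$. Then $\gamma_a\ne0$. Put $r_a=\mu_a/\gamma_a$.
\begin{enumerate}
\item[$(1)$] The elements $\alpha_a,\beta_a,r_a$ $(1\le a\le m)$ and $\xi_1,\ldots,\xi_{m-1}$ are algebraically independent over $k$, and $\xi_1+\cdots+\xi_m=0$.
\item[$(2)$] $R=k(\alpha,\beta,r,\xi)^{S_m}$, where $S_m$ permutes the $m$ quadruples $(\alpha_a,\beta_a,r_a,\xi_a)$.
\item[$(3)$] On $R$, the involution $\iota$ agrees with the substitution
\begin{equation}\label{eq3.4}
(\alpha_a,\beta_a,r_a,\xi_a)\longmapsto(\beta_a,\alpha_a,-r_a,\xi_a).
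\end{equation}
\item[$(4)$] An element of $R$ is homogeneous of degree $d$ if and only if it is homogeneous of degree $d$ for the weights $\deg\alpha_a=1$, $\deg\beta_a=-1$, $\deg r_a=\deg\xi_a=0$.
\item[$(5)$] $\det L=N(r_1\cdots r_m)\prod_{a=1}^m(1-\alpha_a\beta_a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Step 1. Let $\Omega_1$ be the separable closure of $k(\mu,\gamma,\alpha,\beta,\xi)$ in $\Omega$. By Lemma \ref{l3.3}(3), the system $\D$ can be written with entries in $\Omega_1$. The characteristic polynomial of $X$ is separable, so $u_i\in\Omega_1$. Moreover,
\[
y_i=\Bigl(v,\ \prod_{j\ne i}\frac{X-u_j}{u_i-u_j}\,v\Bigr)\in\Omega_1 .
\]
Hence $\Omega_1=\Omega$. This field has transcendence degree $2n-1=4m-1$ over $k$.

By Lemma \ref{l3.3}(1), we have $\gamma_a^2=1-\alpha_a\beta_a$ and $\sum_{a=1}^m\xi_a=0$. So the $4m-1$ elements $\mu_a,\alpha_a,\beta_a$ $(1\le a\le m)$ and $\xi_1,\ldots,\xi_{m-1}$ are algebraically independent. In particular $\gamma_a\ne0$. Both $\gamma_a$ and $\mu_a=r_a\gamma_a$ are separable algebraic over $k(\alpha,\beta,r,\xi)$. Thus $\Omega$ is also a separable closure of $k(\alpha,\beta,r,\xi)$, and (1) follows.

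\medskip
Step 2. The quadruple $(\alpha_a,\beta_a,r_a,\xi_a)$ is the same for $a$ and $-a$, and it determines the two pairs $\pm(\mu_a,\gamma_a)$. By Lemma \ref{l3.3}(2), the set of the $m$ quadruples is therefore a complete invariant for systems in which $L$ has distinct eigenvalues and all $\gamma_a\ne0$.

Let $\tau$ be a $k$-automorphism of $\Omega$. Let $\tau\D$ be the system obtained by applying $\tau$ to all the entries of $\D$. The invariants of $\tau\D$ are the images under $\tau$ of those of $\D$. Hence
\[
\tau\text{ permutes the pairs }(y_i,u_i)\iff\tau\D\simeq\D\iff\tau\text{ permutes the quadruples.}
\]
The first condition says that $\tau$ fixes $R$. The last says that $\tau$ fixes $k(\alpha,\beta,r,\xi)^{S_m}$. Since $\Omega$ is Galois over both fields, the two fields are equal. This proves (2).

\medskip
Step 3. Extend $\iota$ to an automorphism $\tau$ of $\Omega$. By Lemma \ref{l3.2}, $\tau\D\simeq(V,X,L,w,v)$. Exchanging $v$ and $w$ exchanges $\alpha_a$ and $\beta_a$, negates $\gamma_a$, and does not change $\mu_a$ or $\xi_a$. So $\tau$ acts on the quadruples by \eqref{eq3.4}, up to a permutation. This proves (3).

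Let $k_s$ be the separable closure of $k$ in $\Omega$, and let $\lambda\in k_s^\times$. Extend the $k_s$-automorphism $y_i\mapsto\lambda y_i$, $u_i\mapsto u_i$ of $k_s(y,u)$ to an automorphism $\tau$ of $\Omega$. Then $\tau\D\simeq(V,X,L,\lambda^{1/2}v,\lambda^{-1/2}w)$. So, up to a permutation, $\tau$ sends the quadruples to $(\lambda\alpha_a,\lambda^{-1}\beta_a,r_a,\xi_a)$. Since $k_s$ is infinite, (4) follows.

Finally, $\det L=\prod_{a=1}^m(-\mu_a^2)=\prod_{a=1}^m(-r_a^2)(1-\alpha_a\beta_a)$. By (3), $N(r_1\cdots r_m)=\prod_a(-r_a^2)$. This proves (5).
\end{proof}

\section{The main result}

We first study the conic to which Theorem \ref{t1.4} will be reduced. Let $B$ be a field with an involution $\iota$, and let $\nu\in B^\times$ be fixed by $\iota$. Let $z_1,z_1',\ldots,z_m,z_m'$ be independent variables over $B$. Let $\iota$ exchange $z_a$ and $z_a'$, and let $S_m$ permute the pairs $(z_a,z_a')$. Define
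\[
F_m:=B(z_1,z_1',\ldots,z_m,z_m')^{S_m},\qquad \kappa_m:=\prod_{a=1}^m(1-\nu z_az_a').
\]
In particular, $F_0=B$ and $\kappa_0=1$.

\begin{lemma}\label{l4.1}
$(1)$ Let $m\ge2$. There is a $B$-isomorphism $F_m\simeq F_{m-2}(p,p',q,q')$ compatible with $\iota$, where $p,p',q,q'$ are independent variables, under which
\begin{equation}\label{eq4.1}
1-\nu N(q)=-\nu N(p)\,\kappa_m\kappa_{m-2}.
\end{equation}

$(2)$ For every $m\ge0$, we have $\kappa_m\in D_\nu(F_m)$. Moreover, $F_m$ is generated over $B$ by $m$ elements together with their images under $\iota$.
\end{lemma}

\begin{proof}
(1) Put $P_m(T)=\prod_a(T-\nu z_az_a')$. Let $h_m(T)$ be the polynomial of degree $<m$ with $h_m(\nu z_az_a')=z_a$ for all $a$. Both polynomials have coefficients in $F_m$. Over the field generated by $B$ and these coefficients, $B(z,z')$ is a splitting field of $P_m$, so it has degree at most $m!$. Hence these coefficients generate $F_m$ over $B$. Counting transcendence degrees, we see that the $m$ non-leading coefficients of $P_m$ and the $m$ coefficients of $h_m$ are algebraically independent over $B$.

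In these coordinates $\iota$ has the following description. It fixes $P_m$, and it sends $h_m$ to the unique polynomial $h_m'$ of degree $<m$ such that
\begin{equation}\label{eq4.2}
\nu h_mh_m'\equiv T\pmod{P_m}.
\end{equation}
Note also that $\kappa_m=P_m(1)$. These facts hold for all $m\ge0$.

Now let $m\ge2$, and let $p\ne0$ be the coefficient of $T^{m-1}$ in $h_m$. By \eqref{eq4.2},
\begin{equation}\label{eq4.3}
\nu h_mh_m'-T=\nu N(p)\,P_m\,P
\end{equation}
for a monic polynomial $P$ of degree $m-2$, which is fixed by $\iota$. Division by $P$ gives
\[
h_m=(pT+t)P+h,\qquad h_m'=(p'T+t')P+h',\qquad \deg h<m-2 .
\]
Then $\nu hh'\equiv T\pmod P$. Since $h_m(0)\ne0$, Equation \eqref{eq4.3} shows that $P(0)\ne0$. So $h$ is invertible modulo $P$, and the congruence determines $h'$ rationally in terms of $P$ and $h$.

Let $F$ be the field generated over $B$ by the $m-2$ non-leading coefficients of $P$ and the $m-2$ coefficients of $h$. From $F$ and $p,p',t,t'$ we recover $h_m$ and $h_m'$, and then $P_m$ by \eqref{eq4.3}. Thus $F_m=F(p,p',t,t')$. We have $2(m-2)+4=2m$ generators, so they are algebraically independent over $B$. Hence $(P,h)\mapsto(P_{m-2},h_{m-2})$ defines a $B$-isomorphism $F\simeq F_{m-2}$. It commutes with $\iota$, because $h'$ and $h_{m-2}'$ are determined by the same congruence.

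Put $q=h_m(1)=(p+t)P(1)+h(1)$. Since $P(1)=\kappa_{m-2}\ne0$, we may use $q,q'$ in place of $t,t'$. Setting $T=1$ in \eqref{eq4.3} gives \eqref{eq4.1}.

\medskip
(2) Both assertions are clear for $m=0$ and $m=1$. The general case follows by induction from (1) and Lemma \ref{l2.4}.
\end{proof}

\begin{lemma}\label{l4.2}
Let $B=k(\rho,\nu)$ be a rational function field in two variables, with the $k$-involution $\iota(\rho)=-\rho$, $\iota(\nu)=\nu$. If $m\ge2$, then $F_m\{\nu^{1-m}\kappa_m\}$ is rational over $k$.
\end{lemma}

\begin{proof}
We work in $F_m(\omega)$, where $N(\omega)=\nu^{1-m}\kappa_m$. This field has transcendence degree $2m+3$ over $k$. With $p,q$ as in Lemma \ref{l4.1}, put $\eta=1/(p\omega)$ and $\theta=q/(p\omega)$. Then
\[
F_m(\omega)=F_{m-2}(p,p',\eta,\eta',\theta,\theta').
\]
Dividing \eqref{eq4.1} by $N(p\omega)$, we obtain
\[
N(\eta)-\nu N(\theta)=(-1)^{m+1}(-\nu)^m\kappa_{m-2}.
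\]

By Lemmas \ref{l2.4} and \ref{l4.1}(2), there are $\eta_0,\theta_0\in F_{m-2}$ with $\det M(\eta_0,\theta_0)=(-\nu)^m\kappa_{m-2}$. Define $\eta_1,\theta_1$ by
\[
M(\eta_1,\theta_1)=M(\eta,\theta)M(\eta_0,\theta_0)^{-1}.
\]
The entries of $M(\eta_1,\theta_1)$ and of $M(\eta,\theta)$ generate the same field over $F_{m-2}$, and
\begin{equation}\label{eq4.4}
N(\eta_1)-\nu N(\theta_1)=(-1)^{m+1}.
\end{equation}

It follows that $F_m(\omega)$ is generated over $k(\rho,\nu)$ by $m+1$ elements and their images under $\iota$. These elements are $p$, $\eta_1$, $\theta_1$ and the $m-2$ elements of $F_{m-2}$ given by Lemma \ref{l4.1}(2). Write each of them as $t^++\rho t^-$ with $t^+,t^-$ fixed by $\iota$. The field generated over $k$ by $\rho^2$, $\nu$ and the $2m+2$ elements $t^\pm$ is fixed by $\iota$ and has index at most $2$ in $F_m(\omega)$. So it equals $F_m\{\nu^{1-m}\kappa_m\}$.

We have $\theta_1\ne0$, for otherwise the transcendence degree would be at most $2m+2$. Since $N(t^++\rho t^-)=(t^+)^2-\rho^2(t^-)^2$, Equation \eqref{eq4.4} expresses $\nu$ in terms of the other generators. There remain $2m+3$ generators, which is the transcendence degree.
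\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
If $n=2$, the group acts trivially. Assume that $n\ge3$, and write $K=k(A_{n-1}^-)\subset k(x)$.

Let $u_1,\ldots,u_{n-1}$ be new variables, and put $u_n=-(u_1+\cdots+u_{n-1})$. Let $G$ denote the group $S_n$ acting on $k(x,u)$ by \eqref{eq1.1} and by $\sigma(u_i)=u_{\sigma(i)}$. It acts faithfully on $K$ and on $k(u)$. Put $y_i=(x_i+1)/(x_i-1)$. Then $k(x,u)=k(y,u)$, and
\begin{equation}\label{eq4.5}
\sigma(y_i)=\sgn(\sigma)\,y_{\sigma(i)}\qquad(\sigma\in G).
\end{equation}

\medskip
Step 1. We first treat the case where $n=2m+1$ is odd. Let $e_j$ be the $j$-th elementary symmetric function, and put $t=e_{m+1}(x)/e_m(x)$. Then $k(x)=K(t)$ and $\sigma(t)=t^{\sgn(\sigma)}$. So $\sigma$ multiplies $(t-1)/(t+1)$ by $\sgn(\sigma)$, and Theorem \ref{t2.1} gives $k(x,u)^G\simeq(K^G)^{(n)}$.

By \eqref{eq4.5} and Theorem \ref{t2.1}, the field $k(x,u)^G$ is also rational over $k(u)^G=k(e_2(u),\ldots,e_n(u))$. This settles the odd case.

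From now on $n=2m$ with $m\ge2$.

\medskip
Step 2. Let $\iota$ be the involution $x_i\mapsto-x_i$, $u_i\mapsto u_i$. It commutes with $G$. It sends $y_i$ to $y_i^{-1}$, so it is the involution of Section 3.

Put $t=(\sum_ix_i)/(\sum_ix_i^{-1})$. Since $t/x_1^2\in K$, we have $k(x)^{\langle\iota\rangle}=K(x_1^2)=K(t)$. Again $\sigma(t)=t^{\sgn(\sigma)}$. As in Step 1, Theorem \ref{t2.1} gives
\[
k(x,u)^{G\times\langle\iota\rangle}\simeq(K^G)^{(n)}.
\]

We now compute this field by taking $G$-invariants first. Let $R$ be as in Section 3, and let $R_0\subset R$ be the subfield of elements of degree zero. Put
\[
e=\sum_iy_i,\qquad \Delta=\prod_{i<j}(u_i-u_j).
\]
Then $R=R_0(e)$ with $e$ transcendental over $R_0$, and $\Delta^2\in R_0$. By \eqref{eq4.5}, the fixed field of $\Alt_n\subset G$ is $R(\Delta)=R_0(\Delta)(e\Delta)$. An odd element of $G$ fixes $R_0$ and negates both $e$ and $\Delta$. Hence $k(x,u)^G=R_0(e\Delta)$. Finally, $\iota(e\Delta)=N(e)\Delta^2/(e\Delta)$, and $N(e)\Delta^2\in R_0$. We conclude that
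\begin{equation}\label{eq4.6}
(K^G)^{(n)}\simeq R_0\{N(e)\Delta^2\}.
\end{equation}

\medskip
Step 3. We replace $\Delta^2$ by $\det L$. Consider the Pfaffian of the skew-symmetric matrix with off-diagonal entries $(y_i+y_j)/(u_i-u_j)$:
\[
\Pi=\Pf\Bigl(\frac{y_i+y_j}{u_i-u_j}\Bigr).
\]
A permutation of the pairs $(y_i,u_i)$ multiplies $\Pi$ by its sign. So $\Pi/\Delta$ lies in $R$, and it is homogeneous of degree $m$.

The involution $\iota$ divides the $(i,j)$ entry by $y_iy_j$, so $\iota(\Pi)=\Pi/(y_1\cdots y_n)$. By the formula for $L$ in Lemma \ref{l3.2},
\[
\det L=\frac{\Pi^2}{y_1\cdots y_n}=N(\Pi).
\]
In particular $\Pi\ne0$, by Theorem \ref{t3.5}(5).

With the notation of Theorem \ref{t3.5}, define
\[
g=\sum_{a=1}^m\alpha_a,\qquad c=N(g)^{1-m}\prod_{a=1}^m(1-\alpha_a\beta_a),\qquad
\varphi=e\cdot\frac{\Delta}{\Pi}\cdot g^{m-1}\,r_1\cdots r_m .
\]
These elements lie in $R$. By Theorem \ref{t3.5}(4), $g$ has degree $1$, while $c$ and $\varphi$ have degree $0$. By Theorem \ref{t3.5}(5),
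\[
cN(\varphi)=\frac{N(e)\Delta^2}{N(\Pi)}\cdot N(r_1\cdots r_m)\prod_a(1-\alpha_a\beta_a)=N(e)\Delta^2 .
\]
Lemma \ref{l2.3} and \eqref{eq4.6} now give $(K^G)^{(n)}\simeq R_0\{c\}$.

\medskip
Step 4. Let $E=k(\alpha_a/\alpha_b,\ \alpha_a\beta_b:1\le a,b\le m)$ be the field of elements of degree zero in $k(\alpha,\beta)$. It has transcendence degree $2m-1$ over $k$ and contains $c$. By Theorem \ref{t3.5}, $R_0=E(r,\xi)^{S_m}$.

From here on, let $\iota$ act on $k(\alpha,\beta,r,\xi)(\omega)$ by \eqref{eq3.4} and by $\iota(\omega)=c/\omega$. On $R$ this is the same involution as before. Let $S_m$ fix $\omega$, and put $\Gamma=S_m\times\langle\iota\rangle$. Then $R_0\{c\}=E(\omega)(r,\xi)^\Gamma$.

The group $\Gamma$ acts faithfully on $E(\omega)$, as its action on $\omega$ and on the $\alpha_a\beta_a$ shows. It acts linearly on the $n-1$ variables $r_1,\ldots,r_m,\xi_1,\ldots,\xi_{m-1}$. By Theorem \ref{t2.1},
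\begin{equation}\label{eq4.7}
(K^G)^{(n)}\simeq W^{(n-1)},\qquad\text{where } W:=E(\omega)^\Gamma .
\end{equation}
Since $n-1\ge3$, it suffices to prove that $W^{(3)}$ is rational over $k$.

\medskip
Step 5. Adjoin three variables $\rho,s,s'$ fixed by $S_m$. Let $\iota$ negate $\rho$ and exchange $s$ and $s'$. By Theorem \ref{t2.1}, $W^{(3)}\simeq E(\rho,s,s')(\omega)^\Gamma$. In $E(\rho,s,s')$ define
\[
\nu=N(g)\,ss',\qquad z_a=\frac{\alpha_a}{gs},\qquad z_a'=\frac{\beta_a}{g's'}\qquad(1\le a\le m).
\]
Then
\[
\sum_az_a=\frac1s,\qquad \sum_az_a'=\frac1{s'},\qquad \frac{\alpha_a}{\alpha_b}=\frac{z_a}{z_b},\qquad \alpha_a\beta_b=\nu z_az_b' .
\]
Hence $E(\rho,s,s')=k(\rho,\nu,z,z')$. These $2m+2$ generators are algebraically independent, by a count of transcendence degrees.

The element $\nu$ is fixed by $\Gamma$. The group $S_m$ permutes the pairs $(z_a,z_a')$, and $\iota$ exchanges $z_a$ and $z_a'$. So $E(\rho,s,s')^{S_m}$ is the field $F_m$ of Lemma \ref{l4.2}. Moreover, $s\in F_m$ and $c=N(s)^{m-1}\nu^{1-m}\kappa_m$. By Lemma \ref{l2.3},
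\[
W^{(3)}\simeq F_m\{c\}\simeq F_m\{\nu^{1-m}\kappa_m\}.
\]
This field is rational over $k$ by Lemma \ref{l4.2}. In view of \eqref{eq4.7}, the proof is complete.
\end{proof}

\section{Some related invariant fields}

The extra variables in Theorem \ref{t1.4} may be supplied by a permutation lattice.

\begin{theorem}\label{t5.1}
Let $n\ge3$, and let $P$ be an $S_n$-lattice of rank $\ge n$ which has a $\Z$-basis permuted by $S_n$. Then $k(A_{n-1}^-\oplus P)^{S_n}$ is rational over $k$. In particular, $k(A_{n-1}^-\oplus\Z^n)^{S_n}$ is rational over $k$.
\end{theorem}

\begin{proof}
Let $s$ be the rank of $P$. The field $k(A_{n-1}^-\oplus P)$ is obtained from $k(A_{n-1}^-)$ by adjoining $s$ variables permuted by $S_n$. By Theorem \ref{t2.1}, its fixed field is isomorphic to $(k(A_{n-1}^-)^{S_n})^{(s)}$. Now apply Theorem \ref{t1.4}.
\end{proof}

Let $M_{0,\ell}$ be the moduli space of $\ell$ distinct ordered points on the projective line. Its function field is generated by the cross-ratios of the points, and $S_\ell$ acts on it by permuting the points.

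\begin{theorem}\label{t5.2}
Let $\ell\ge5$, and let $H=\Alt_\ell\cap(S_{\ell-2}\times S_2)$ be the stabilizer in $\Alt_\ell$ of a two-element subset. Then $k(M_{0,\ell})^H$ is stably rational over $k$.
\end{theorem}

\begin{proof}
Put $n=\ell-2$. Move the last two points to $0$ and $\infty$. The remaining points $x_1,\ldots,x_n$ are then determined up to a common scalar, so $k(M_{0,\ell})=k(x_i/x_j:1\le i,j\le n)$. The transposition of the last two points acts by inverting all the $x_i$. An element of $H$ involves this transposition exactly when it induces an odd permutation of the first $n$ points. So $H\simeq S_n$ acts by \eqref{eq1.1}, and Theorem \ref{t1.4} applies.
\end{proof}

\begin{remark}
The variables $u_i$ are essential to our argument, since they are the eigenvalues of $X$. Equation \eqref{eq4.7} identifies two rational function fields with different fields of coefficients, and we do not know how to cancel the variables in it. For this reason the rationality of $k(A_{n-1}^-)^{S_n}$ itself is left undecided for even $n\ge6$.
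\end{remark}

\end{document}
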